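\documentclass[a4paper,12pt]{amsart}
\usepackage{times,a4wide,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\OO}{\mathcal O}
\newcommand{\CC}{\mathcal C}
\newcommand{\EE}{\mathcal E}
\newcommand{\Exc}{\operatorname{Exc}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem*{convention}{Conventions}
\newtheorem*{nonumbering}{Theorem}
\newtheorem*{nonumberingc}{Corollary}

\begin{document}

\title{Divisors of cubic fourfolds with finite--dimensional motive}
\author{Claude}
\date{Autonomous unpublished manuscript}

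\begin{abstract}
We exhibit infinitely many $19$--dimensional families of cubic fourfolds whose Chow motive is of abelian type, hence finite--dimensional. Their union is dense in the moduli space, and they include the Hassett divisors $\CC_8$, $\CC_{14}$, $\CC_{26}$, $\CC_{38}$ and $\CC_{42}$. It follows that every smooth cubic fourfold with a non--trivial automorphism has a motive of abelian type. The proof uses the recently announced algebraicity of the Kuga--Satake correspondence for $K3$ surfaces, Voisin's method of spread, and isogenies.
\end{abstract}

\maketitle

\section{Introduction}

Kimura and O'Sullivan conjecture that every Chow motive is finite--dimensional \cite{Kim}. For smooth cubic hypersurfaces this is known in dimensions $1,2,3$ and $5$. For cubic fourfolds, which have $20$ moduli, the literature only covers special families. The largest is the $10$--dimensional family of cyclic cubics
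\[ f(x_0,\ldots,x_4)+x_5^3=0\ ,\]
treated by Laterveer \cite{L1}. Smaller families have been obtained by comparison with $K3$ surfaces \cite{BP}, \cite{Bu}, \cite{ABP}, \cite{ABLP}. For related results on $K3$ surfaces, see \cite{BL}, \cite{FF}.

In this note we reach codimension one in the moduli space. Recall that the Hassett divisor $\CC_d$ parametrizes the smooth cubic fourfolds $X$ for which $H^4(X,\ZZ)\cap H^{2,2}$ has a primitive sublattice of rank $2$ and discriminant $d$ containing the square $h^2$ of the hyperplane class. For $d>6$ and $d\equiv 0,2 \pmod 6$, it is irreducible of dimension $19$ \cite{Ha}.

\begin{nonumbering}[=theorem \ref{main}]
Let $X\in\CC_d$ be a smooth cubic fourfold, where
\[ d=ek^2\ ,\qquad e\in\{2,6,14,26,38,42\}\ ,\quad k\ge 1\ .\]
Then the motive of $X$ is of abelian type, and hence finite--dimensional. The union of these divisors is dense in the moduli space for the Euclidean topology.
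\end{nonumbering}

The theorem covers all cubics containing a plane. It also covers the four divisors $\CC_{14},\CC_{26},\CC_{38},\CC_{42}$ for which rationality has been established (cf. \cite{RS1}, \cite{RS2}). Together with \cite{L1}, it allows one to replace the covering automorphism of a cyclic cubic by an arbitrary automorphism:

\begin{nonumberingc}[=corollaries \ref{rank} and \ref{aut}]
Let $X$ be a smooth cubic fourfold. Assume that $X$ has a non--trivial automorphism, or that $H^4(X,\ZZ)\cap H^{2,2}$ has rank at least $5$. Then the motive of $X$ is of abelian type.
\end{nonumberingc}

We also obtain new cubics of arbitrarily large dimension with motive of abelian type (proposition \ref{higher}).

The proof has three steps. The homological input, which replaces the van Geemen--Izadi correspondence used in \cite{L1}, is the algebraicity of the Kuga--Satake correspondence for $K3$ surfaces. This is the main theorem of the recent preprint \cite{OAI}. We use it as a black box, and all the results stated above depend on it. Next, we pass from homological to rational equivalence by Voisin's method of spread \cite{V0}, \cite{V8}, applied to the linear system of cubics through one fixed surface. For $e=26,38,42$, the surfaces are those of Russo and Staglian\`o. Finally, Huybrechts' theorem on isogenous $K3$ surfaces \cite{H2} carries the result from an open subset of one divisor to all divisors whose discriminant is in the same square class.

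The statement one would like to have is that {\em every\/} smooth cubic fourfold has finite--dimensional motive. We do not prove this; remark \ref{limits} explains what is missing.

\vskip0.5cm

\begin{convention}
Varieties are over $\C$ unless another field is indicated. Chow groups $A^i(-)$, $A_i(-)$ and Chow motives have rational coefficients, and $H^i(-)$ stands for $H^i(-,\QQ)$. Over other algebraically closed fields, homological equivalence is defined using $\ell$--adic cohomology. We write $h(Y)$ for the motive of $Y$, and $\LL$ for the Lefschetz motive.

If $Y$ is a projective $K3$ surface or a smooth cubic fourfold, $T(Y)$ denotes the transcendental part of its rational middle cohomology, and $t(Y)$ its transcendental motive \cite{KMP}, \cite{BP}. Thus $H^\ast(t(Y))=T(Y)$, and $h(Y)$ is the direct sum of $t(Y)$ and of powers of $\LL$.
\end{convention}

\section{Preliminaries}

\subsection{Finite--dimensional motives}

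A motive over an algebraically closed field is {\em of abelian type\/} if it is a direct summand of a finite sum of Tate twists of motives of abelian varieties. These motives are finite--dimensional. They include the motives of curves, and they are stable under direct sums, direct summands and tensor products.

\begin{theorem}[Kimura \cite{Kim}]\label{nilp}
A homologically trivial endomorphism of a finite--dimensional motive is nilpotent. In particular, a finite--dimensional motive with zero cohomology is zero.
\end{theorem}

\begin{definition}
For a motive $N$, let $I(N)\subset\operatorname{End}(N)$ be the two--sided ideal of endomorphisms that factor through a motive of abelian type. We say that $N$ is {\em homologically of abelian type\/} if $\operatorname{id}_N$ is homologically equivalent to an element of $I(N)$.
\end{definition}

Note that $N$ is of abelian type if and only if $\operatorname{id}_N\in I(N)$.

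\begin{lemma}\label{lift}
A finite--dimensional motive that is homologically of abelian type is of abelian type.
\end{lemma}

\begin{proof}
Let $\theta\in I(N)$ be homologically equivalent to the identity. Then $\operatorname{id}_N-\theta$ is nilpotent by theorem \ref{nilp}. Hence $\theta$ is invertible, and $\operatorname{id}_N\in I(N)$.
\end{proof}

\subsection{Kuga--Satake}

We need the main result of \cite{OAI} only in the following form.

\begin{theorem}[\cite{OAI}]\label{KS}
Let $S$ be a projective $K3$ surface. There exist an abelian variety $A$ and a correspondence $\Gamma\in A^2(S\times A)$ such that
\[ \Gamma_\ast\colon\ \ T(S)\ \to\ H^2(A) \]
is injective.
\end{theorem}

Here $A$ is the square of the Kuga--Satake variety of $S$. As in \cite{L1}, the injection can be split.

\begin{corollary}\label{homK3}
The motives $t(S)$ and $h(S)$ of a projective $K3$ surface are homologically of abelian type.
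\end{corollary}

\begin{proof}
The Lefschetz standard conjecture holds for $S$ and $A$. So homological and numerical equivalence agree on all products of copies of $S$ and $A$ \cite{Kl}, and the category of homological motives they generate is abelian and semisimple \cite{J}. In this category, the morphism $t(S)\to h(A)$ defined by $\Gamma$ is a monomorphism, since it is injective on cohomology. It therefore has a left inverse. Lift this left inverse to a morphism of Chow motives $\Psi\colon h(A)\to t(S)$. Then $\Psi\circ\Gamma\in I(t(S))$ is homologically equivalent to the identity. The statement for $h(S)$ follows.
\end{proof}

\subsection{Isogenies}

\begin{theorem}[Huybrechts \cite{H2}]\label{isog}
Let $S$ and $S^\prime$ be projective $K3$ surfaces. If there is a Hodge isometry $T(S)\cong T(S^\prime)$ of rational Hodge structures, then $h(S)\cong h(S^\prime)$.
\end{theorem}

In \cite{H2}, the hypothesis is a Hodge isometry $H^2(S)\cong H^2(S^\prime)$. The two hypotheses are equivalent by Witt's cancellation theorem.

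\begin{theorem}[Huybrechts \cite{H1}, B\"ulles \cite{Bu}; see also \cite{FV}]\label{bulles}
Let $X\in\CC_d$, and assume that every prime $p\equiv 2\pmod 3$ occurs in $d/2$ with even exponent. There is a projective $K3$ surface $S^\prime$ such that
\[ t(X)\cong t(S^\prime)\otimes\LL\ ,\]
and such that $T(S^\prime)$ is Hodge isometric to $T(X)(1)$ with the sign of the intersection form reversed.
\end{theorem}

The surface $S^\prime$ underlies a twisted $K3$ surface associated with $X$. By corollary \ref{homK3}, the motive of a cubic as in theorem \ref{bulles} is homologically of abelian type.

\begin{notation}\label{domain}
Set $\EE:=\{2,6,14,26,38,42\}$. For $e\in\EE$, fix a primitive vector of square $e$ in the $K3$ lattice. Let
\[ V_e\cong\bigl(\langle -e\rangle\oplus U^{2}\oplus E_8(-1)^{2}\bigr)\otimes\QQ \]
be its rational orthogonal complement, and let
\[ D_e:=\bigl\{ [\omega]\in\PP(V_e\otimes\C)\ \big\vert\ (\omega,\omega)=0\ ,\ (\omega,\bar\omega)>0\bigr\}\ .\]
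By the surjectivity of the period map \cite{H3}, each $x\in D_e$ is the period of a marked $K3$ surface $S_x$. This surface is projective, since it carries a divisor class of positive square. The space $T(S_x)$ is the smallest subspace of $V_e$ whose complexification contains the line $x$.
\end{notation}

\begin{lemma}\label{open}
Assume that $h(S_x)$ is of abelian type for all $x$ in a non--empty Euclidean open subset of $D_e$. Then the same holds for all $x\in D_e$.
\end{lemma}

\begin{proof}
Every isometry of $V_e\otimes\RR$ is a product of reflections, and a reflection is a limit of reflections in rational vectors. So $O(V_e)$ is dense in $O(V_e\otimes\RR)$. The latter group acts transitively on $D_e$, hence every $O(V_e)$--orbit is dense. Given $x$, choose $g\in O(V_e)$ such that $gx$ lies in the given open subset. Then $g$ induces a Hodge isometry $T(S_x)\cong T(S_{gx})$, and theorem \ref{isog} applies.
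\end{proof}

\begin{lemma}\label{compare}
Let $X$ be a smooth cubic fourfold, and let $e\in\EE$.

(i) We have $X\in\CC_{ek^2}$ for some $k\ge 1$ if and only if there is a rational Hodge class $v\in H^4(X)_{prim}$ with $v^2=3e$.

(ii) Given such a class $v$, let $v^\perp\subset H^4(X)_{prim}$ carry the negative of the intersection form. Then there is an isometry $\iota\colon v^\perp\to V_e$.

(iii) Given such an isometry, set $x:=\iota(H^{3,1}(X))\in D_e$. Then $h(X)$ is of abelian type if and only if $h(S_x)$ is.
\end{lemma}

\begin{proof}
(i) Let $v$ be a non--zero primitive rational Hodge class. Since $(h^2)^2=3$, the lattice $(\QQ h^2\oplus\QQ v)\cap H^4(X,\ZZ)$ has discriminant $d\equiv 3v^2$ modulo rational squares. As $e$ is square--free, $d/e$ is a rational square if and only if it is the square of an integer. The assertion follows on rescaling $v$.

(ii) The primitive lattice of a cubic fourfold is $A_2\oplus U^2\oplus E_8^2$ \cite{Ha}. The six elements of $\EE$ are the values of $2(a^2+ab+b^2)$ at
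\[ (a,b)=(1,0),\ (1,1),\ (2,1),\ (3,1),\ (3,2),\ (4,1)\ .\]
So $A_2$ represents $e$. Since $A_2$ has discriminant $3$, it is rationally isometric to $\langle e\rangle\oplus\langle 3e\rangle$. By Witt cancellation, the orthogonal complement of $v$ is rationally isometric to $\langle e\rangle\oplus U^2\oplus E_8^2$. Reversing the sign gives $V_e$.

(iii) No prime $p\equiv 2\pmod 3$ divides $e/2$, so theorem \ref{bulles} applies to $X$ and gives a $K3$ surface $S^\prime$. Both $T(S^\prime)$ and $T(S_x)=\iota(T(X))$ are Hodge isometric to $T(X)(1)$ with the sign reversed. Hence $h(S^\prime)\cong h(S_x)$ by theorem \ref{isog}. We conclude using $t(X)\cong t(S^\prime)\otimes\LL$.
\end{proof}

\subsection{Algebraic cycles in a family}

In this subsection, $M$ is either $\PP^5$ or a smooth quadric threefold, and $n:=\dim M-1$. In both cases $M$ has a cellular decomposition, and $A^\ast(M)$ is generated by the hyperplane class $h$. The smooth members of $\vert\OO_M(3)\vert$ are cubic fourfolds, resp. $K3$ surfaces of degree $6$.

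\begin{definition}\label{sep}
Let $B\subset\vert\OO_M(3)\vert$ be a linear system with base locus $R$, and let $\phi\colon M\setminus R\to B^\vee$ be the associated morphism. Let $\Exc(\phi)\subset M\setminus R$ be the closed subset of points that are not isolated in their fibre. We call $B$ {\em separating\/} if its general member is smooth, $\phi$ is birational onto its image, and
\[ \dim R\le n/2\ ,\qquad \dim\Exc(\phi)\le n/2+1\ .\]
\end{definition}

A cycle on a self--product $Y\times Y$ is called {\em decomposable\/} if, over an algebraic closure of the ground field, it is a linear combination of exterior products of cycles on $Y$.

\begin{lemma}\label{square}
Let $B$ be a separating linear system, and let $Y$ be its generic member, a smooth variety over $K:=\C(B)$. Then $A^n(Y\times_K Y)$ is spanned by the diagonal $\Delta_Y$ and by decomposable cycles.
\end{lemma}

\begin{proof}
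The variety $Y\times_KY$ is the generic fibre of the projection to $B$ of
\[ P:=\{(x,y,b)\in M\times M\times B\ \vert\ x,y\in Y_b\}\ .\]
Write $M^\circ:=M\setminus R$. We partition $M\times M$ into
\[ \begin{aligned}
Z_1&:=R\times R\ ,\\
Z_2&:=(R\times M^\circ)\sqcup(M^\circ\times R)\ ,\\
Z_3&:=\{(x,y)\in M^\circ\times M^\circ\ \vert\ \phi(x)=\phi(y)\}\ ,\\
Z_4&:=\{(x,y)\in M^\circ\times M^\circ\ \vert\ \phi(x)\neq\phi(y)\}\ .
\end{aligned}\]
Each union $Z_1\cup\cdots\cup Z_i$ is closed. A point of $Z_i$ imposes exactly $c_i$ linear conditions on $B$, where $(c_1,c_2,c_3,c_4)=(0,1,1,2)$. Thus the part $P_i$ of $P$ lying over $Z_i$ is a projective subbundle of $Z_i\times B$.

By the projective bundle formula, $A_\ast(P_i)$ is spanned by pull--backs of cycles on $Z_i$, multiplied by powers of the hyperplane class of $B$. Restriction to the generic fibre $(P_i)_K$ is surjective on Chow groups, and it kills the positive powers of this hyperplane class. So pull--back gives a surjection
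\[ A_{n+c_i}(Z_i)\ \to\ A_n\bigl((P_i)_K\bigr)\ .\]
By the localization sequence, it suffices to find generators of each $A_n((P_i)_K)$ that extend, on the part of $Y\times_KY$ over $Z_1\cup\cdots\cup Z_i$, to the diagonal or to decomposable cycles.

For $i=1$, we get $n$--cycles supported on $R\times R$. These are decomposable because $\dim R\le n/2$.

For $i=2$, the cellular decomposition of $M$ shows that $A_\ast(R\times M^\circ)$ is spanned by classes $[W]\times h^j$ with $W\subset R$. These give the decomposable cycles $[W_K]\times (h^j\vert_Y)$. The other half of $Z_2$ gives their transposes.

For $i=4$, the group $A_\ast(Z_4)$ is spanned by the classes $h^j\times h^l$, which again give decomposable cycles.

For $i=3$, let $V\subset Z_3$ be irreducible of dimension $n+1=\dim M$. Suppose first that one of the projections $V\to M$ is dominant. The fibre of $\phi$ through a general point consists of that point alone, so $V$ is the diagonal of $M^\circ$, and we obtain $\Delta_Y$. Suppose now that neither projection is dominant. Then both projections have positive--dimensional fibres at every point of $V$, and so $V\subset\Exc(\phi)\times\Exc(\phi)$. The corresponding $n$--cycle is supported on $W\times W$, where $W$ is the closure of $\Exc(\phi)_K\cap Y$. Since $B$ has no base point on $\Exc(\phi)$, we have $\dim W\le n/2$. Hence this cycle is decomposable.
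\end{proof}

\begin{proposition}\label{spread}
Let $B$ be a separating linear system. Assume that the motive of every smooth member is homologically of abelian type. Then the motive of every smooth member is of abelian type.
\end{proposition}

\begin{proof}
Let $Y$ and $K$ be as in lemma \ref{square}, and set $\bar Y:=Y_{\bar K}$. For very general $b\in B$, there is an isomorphism of fields $\bar K\cong\C$ that identifies $\bar Y$ with $Y_b$ \cite[Lemma 2.1]{Vi}. Such an isomorphism preserves Chow groups, $\ell$--adic cycle classes, and the property of being an abelian variety. So there is an element $\theta\in I(h(\bar Y))$ homologically equivalent to the diagonal.

The class $\theta$ is defined over a finite Galois extension of $K$. Each of its conjugates again lies in $I(h(\bar Y))$ and is homologically equivalent to the diagonal. Replacing $\theta$ by the average of its conjugates, we may assume that it comes from $A^n(Y\times_KY)$. Lemma \ref{square} now gives
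\[ \theta=a\,\Delta_{\bar Y}+\delta\ \ \ \hbox{in}\ A^n(\bar Y\times\bar Y)\ ,\]
with $a\in\QQ$ and $\delta$ decomposable.

The correspondence $\delta$ acts on cohomology as multiplication by $1-a$. On the other hand, its image is contained in the span of the algebraic classes. The cohomology of a cubic fourfold or of a $K3$ surface in characteristic zero is not spanned by algebraic classes, so $a=1$. A decomposable correspondence factors through a sum of powers of $\LL$. Therefore
\[ \Delta_{\bar Y}=\theta-\delta\ \in\ I(h(\bar Y))\ ,\]
and $h(\bar Y)$ is of abelian type.

In particular, $h(\bar Y)$ is finite--dimensional. Its odd part has no cohomology, so it vanishes by theorem \ref{nilp}. Thus $\wedge^N h(\bar Y)=0$ for some $N$, that is,
\[ \sum_{\sigma\in\mathfrak S_N}\operatorname{sgn}(\sigma)\,\Gamma_\sigma=0\ \ \ \hbox{in}\ A^{nN}(\bar Y^N\times\bar Y^N)\ ,\]
where $\Gamma_\sigma$ is the graph of the permutation $\sigma$. As coefficients are rational, this relation already holds over $K$. It then specializes to every smooth member $Y_b$ (\cite[Section 20.3]{F}, or \cite[Lemma 3.2]{Vo}). So each $h(Y_b)$ is finite--dimensional, and lemma \ref{lift} shows that it is of abelian type.
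\end{proof}

\subsection{Surfaces in special cubic fourfolds}

We use the following part of the construction of trisecant flops.

\begin{theorem}[Russo--Staglian\`o \cite{RS1}, \cite{RS2}]\label{RS}
Let $d\in\{26,38,42\}$. A general $X\in\CC_d$ contains a surface $R$, cut out by cubics, with the following properties. The rational map $\phi$ defined on $\PP^5$ by the cubics through $R$ is birational onto its image. For a general cubic $X^\prime$ through $R$, the restriction of $\phi$ to $X^\prime\setminus R$ contracts no divisor.
\end{theorem}

The morphism induced by $\phi$ on the blow--up of $X^\prime$ along $R$ is the small contraction that is flopped in \cite{RS2}. Theorem \ref{RS} rests in part on computer calculations. We use it only for $e=26,38,42$.

\begin{corollary}\label{systems}
Let $d\in\{8,14,26,38,42\}$. A general $X\in\CC_d$ belongs to a separating linear system all of whose smooth members lie in $\CC_d$.
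\end{corollary}

\begin{proof}
Take for $R\subset X$ a plane if $d=8$, a quartic rational normal scroll if $d=14$ \cite[Section 4.1]{Ha}, and the surface of theorem \ref{RS} otherwise. Let $B$ be the system of all cubics through $R$. The smooth members form a connected family in which the classes $h^2$ and $[R]$ are locally constant, so they all lie in $\CC_d$.

For $d=8$ and $d=14$, the surface $R$ is cut out by quadrics. Given distinct points $x,y\notin R$, choose a quadric $q$ through $R$ with $q(y)\ne0$, and a linear form $l$ with $l(x)=0$ and $l(y)\neq 0$. The cubic $ql$ separates $x$ from $y$. So the base locus is $R$, and $\phi$ is injective.

In the other cases we must check that $\dim\Exc(\phi)\le 3$. Suppose that $\Exc(\phi)$ contains $D\setminus R$ for a hypersurface $D\subset\PP^5$. A general $X^\prime\in B$ meets $D$ in a threefold, no component of which lies in the surface $R$. Since $X^\prime\setminus R$ is a union of fibres of $\phi$, this threefold is contracted by the restriction of $\phi$ to $X^\prime\setminus R$. This contradicts theorem \ref{RS}.
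\end{proof}

\section{Main}

\begin{theorem}\label{main}
Let $X\in\CC_d$ be a smooth cubic fourfold, where $d=ek^2$ with $e\in\{2,6,14,26,38,42\}$ and $k\ge1$. Then the motive of $X$ is of abelian type, and hence finite--dimensional. The union of these divisors is dense in the moduli space for the Euclidean topology.
\end{theorem}

\begin{proof}
Fix $e\in\EE$. We claim that $h(S_x)$ is of abelian type for all $x$ in a non--empty open subset of $D_e$.

Suppose first that $e=6$. Let $M$ be a smooth quadric threefold. The complete linear system $\vert\OO_M(3)\vert$ is very ample, hence separating. By corollary \ref{homK3} and proposition \ref{spread}, all its smooth members have motive of abelian type. A general polarized $K3$ surface of degree $6$ is of this form, so the claim follows from the local Torelli theorem.

Suppose now that $e\neq 6$. Set $d_0:=8$ if $e=2$, and $d_0:=e$ otherwise. By theorem \ref{bulles} and corollary \ref{homK3}, the motive of every member of $\CC_{d_0}$ is homologically of abelian type. Corollary \ref{systems} and proposition \ref{spread} then give a dense Zariski open subset of $\CC_{d_0}$ all of whose members have motive of abelian type.

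Pick a cubic $X_0$ in this open subset, together with a lattice of Hodge classes of discriminant $d_0$ as in the definition of $\CC_{d_0}$. The rational span of this lattice contains a primitive cohomology class $v$ with $v^2=3e$. Choose $\iota\colon v^\perp\to V_e$ as in lemma \ref{compare}(ii). The small deformations of $X_0$ on which $v$ remains a Hodge class stay in our open subset of $\CC_{d_0}$. By the local Torelli theorem for cubic fourfolds \cite{Ha}, their periods, transported by $\iota$, fill an open subset of $D_e$. The claim now follows from lemma \ref{compare}(iii).

By the claim and lemma \ref{open}, $h(S_x)$ is of abelian type for {\em every\/} $x\in D_e$. Applying lemma \ref{compare} to the given cubic $X\in\CC_{ek^2}$, we find that $h(X)$ is of abelian type.

It remains to prove density. Let $L$ be the rational primitive cohomology of a cubic fourfold. In the period domain of $L$, consider the points orthogonal to some $v\in L$ with $v^2=6$. They form a non--empty subset that is stable under $O(L)$. This subset is dense, by the argument of lemma \ref{open}. Since the local period map is open, lemma \ref{compare}(i) shows that already the divisors $\CC_{2k^2}$ have dense union.
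\end{proof}

\begin{remark}
The idea of combining an algebraic Kuga--Satake correspondence with a spread argument is Voisin's \cite[Theorem 0.7]{V8}. It is also the method of \cite{L1} and \cite{BL}. Lemma \ref{square} is a variant of the stratified projective bundle argument of Fu--Laterveer--Vial \cite{FLV}. The use of special cubic fourfolds to study generically defined cycles on $K3$ surfaces without a Mukai model goes back to Fu--Laterveer \cite{FL}, who consider zero--cycles on $K3$ surfaces of degree $26$.

The additional observation made here is that, after fixing the surface $R$, the smallness of the Russo--Staglian\`o contraction controls cycles on the {\em square\/} of the cubic. No parametrization of the whole divisor $\CC_d$ is needed.
\end{remark}

\begin{remark}\label{limits}
There are two obstacles to treating all cubic fourfolds. For the remaining discriminants allowed by theorem \ref{bulles}, the motive is homologically of abelian type, but we have no separating linear system. For the very general cubic fourfold the situation is the opposite. The complete linear system is separating, but there is no associated $K3$ surface, so theorem \ref{KS} does not apply.

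The very general cyclic cubic lies in no Hassett divisor. Thus theorem \ref{main} does not reprove the result of \cite{L1}, which we use in corollary \ref{aut} and proposition \ref{higher}.
\end{remark}

\section{Consequences}

\subsection{Cubics with many algebraic classes}

\begin{corollary}\label{rank}
Let $X$ be a smooth cubic fourfold such that $H^4(X,\ZZ)\cap H^{2,2}$ has rank at least $5$. Then $h(X)$ is of abelian type.
\end{corollary}

\begin{proof}
The rational Hodge classes in $H^4(X)_{prim}$ form a positive definite quadratic space of dimension at least $4$. By the Hasse--Minkowski theorem, such a space represents every positive rational number, and in particular $6$. So lemma \ref{compare}(i) and theorem \ref{main} apply with $e=2$.
\end{proof}

\subsection{Automorphisms}

\begin{corollary}\label{aut}
Let $X$ be a smooth cubic fourfold with a non--trivial automorphism. Then $h(X)$ is of abelian type.
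\end{corollary}

\begin{proof}
The group $\operatorname{Aut}(X)$ is finite and acts projectively on $\PP^5$ \cite{H4}. Choose an element $g$ of prime order $p$, and let $m$ be the dimension of the invariant part of the $22$--dimensional space $H^4(X)_{prim}$. The line $H^{3,1}(X)$ is an eigenline of $g$. So either the invariant part or its orthogonal complement consists of Hodge classes. If $4\le m\le18$, corollary \ref{rank} applies. We show that otherwise $X$ is cyclic, in which case \cite{L1} applies.

All non--trivial powers of $g$ have the same fixed locus $X^g$. By the Lefschetz fixed point formula, they have trace $\tau:=\chi(X^g)-5$ on $H^4(X)_{prim}$. Hence
\begin{equation}\label{trace} m=\frac{22+(p-1)\tau}{p}\ . \end{equation}
Lift $g$ to a linear map of order $p$ of $\C^6$. It multiplies the equation $f$ of $X$ by a $p$--th root of unity.

Suppose that $f$ is invariant, and let $x$ be an eigenvector with eigenvalue $\lambda$. The differential $df_x$ is non--zero, and it vanishes on all eigenspaces except that of $\lambda^{-2}$. So $\lambda^{-2}$ is an eigenvalue. If $\lambda^3=1$, it also follows that $f$ defines a smooth cubic in the projectivized $\lambda$--eigenspace. If $\lambda^3\ne1$, then $f$ vanishes on this eigenspace. Let $\chi_a$ be the Euler characteristic of a smooth cubic in $\PP^{a-1}$, so that
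\[ (\chi_0,\ldots,\chi_5)=(0,0,3,0,9,-6)\ .\]

Assume first that $p=3$. If $f$ is not invariant, it vanishes on all eigenspaces, and $\chi(X^g)=6$. If $f$ is invariant and the eigenspaces have dimensions $a,b,c$, then $\chi(X^g)=\chi_a+\chi_b+\chi_c$. When one of these dimensions is $5$, invariance of $f$ means that $X$ is cyclic. In all other cases $0\le\chi(X^g)\le12$, and (\ref{trace}) gives $4\le m\le 12$.

Assume now that $p\neq3$. After multiplying the lift by a $p$--th root of unity, we may suppose that $f$ is invariant. Let $a\le5$ be the dimension of the eigenspace of $1$. Then $\chi(X^g)=\chi_a+6-a$. Since $p$ divides $22-\tau$ by (\ref{trace}), the only numerical possibilities are
\[ \begin{array}{c|cccccccc}
a&0&1&1&2&2&3&4&5\\ \hline
\tau&1&0&0&2&2&-2&6&-10\\
p&7&2&11&2&5&2&2&2\\
m&4&11&2&12&6&10&14&6
\end{array}\]
This leaves the case $p=11$, $a=1$. Write the five non--trivial eigenvalues as $\zeta^\alpha$, with $\zeta$ a primitive $11$--th root of unity. The set of exponents is stable under $\alpha\mapsto-2\alpha$, so it is a coset of the subgroup of squares in $(\ZZ/11\ZZ)^\ast$. As $-1$ is not a square modulo $11$, no two exponents add up to zero. The only invariant cubic monomial involving the invariant coordinate is therefore its cube, and $X$ is cyclic.
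\end{proof}

\subsection{Cubics of higher dimension}

In \cite{L2}, Laterveer proves finite--dimensionality for sums of cubic forms in disjoint sets of at most five variables. His method, based on the Shioda--Katsura construction \cite{SK}, now also applies to blocks of six variables.

\begin{proposition}\label{higher}
Let $X$ be a smooth cubic hypersurface with equation
\[ f_1+\cdots+f_r=0\ ,\]
where the $f_i$ are forms in disjoint sets of at most six variables. Assume that each $f_i$ in six variables defines a cubic fourfold as in theorem \ref{main}. Then $h(X)$ is of abelian type.
\end{proposition}

\begin{proof}
For a non--singular cubic form $f$, let $X_f$ be the hypersurface it defines (possibly empty or finite). Call $f$ {\em good\/} if $X_f$ and $X_{f+z^3}$ have motives of abelian type, where $z$ is a new variable. Smooth cubics of dimension at most $3$ and of dimension $5$ have motives of abelian type \cite[Chapter 7]{H4}. So each $f_i$ is good: in five variables this uses \cite{L1}, and in six variables it uses theorem \ref{main}. It suffices to prove that a sum of two good forms in disjoint variables is good.

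Let $f(x)$ and $g(y)$ be good. Consider the dominant rational map
\[ X_{f+z^3}\times X_{g-w^3}\ \dashrightarrow\ X_{f+g}\ ,\qquad ([x:z],[y:w])\mapsto[wx:zy]\ .\]
Its base scheme is $\{z=w=0\}=X_f\times X_g$, which is smooth. Blowing it up gives a smooth projective variety that surjects onto $X_{f+g}$. By the blow--up formula, the motive of this variety is of abelian type. Hence so is its direct summand $h(X_{f+g})$.

Applying this to $g$ and a sum of two cubes shows that $g+u^3$ is good, where $u$ is a new variable. Applying it to $f$ and $g+u^3$ then shows that $h(X_{f+g+u^3})$ is of abelian type. So $f+g$ is good.
\end{proof}

\subsection{Bloch conjecture and the Fano variety of lines}

Two of the applications given in \cite{L1} carry over to our cubics.

\begin{corollary}
Let $X$ be a cubic fourfold as in theorem \ref{main} or corollary \ref{aut}.

(i) The Fano variety of lines of $X$ has finite--dimensional motive.

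(ii) If $\Gamma\in A^4(X\times X)$ acts as the identity on $H^{3,1}(X)$, then its action on $A^3_{hom}(X)$ is unipotent, and in particular bijective.
\end{corollary}

\begin{proof}
By \cite{L3}, the Fano variety of lines of a smooth cubic with finite--dimensional motive has finite--dimensional motive. This proves (i).

For (ii), the kernel of $\Gamma_\ast-\operatorname{id}$ on $H^4(X)$ is a rational Hodge substructure whose complexification contains $H^{3,1}(X)$. So it contains $T(X)$. If $\pi$ is the projector defining $t(X)$, it follows that $\pi\circ\Gamma\circ\pi-\pi$ is homologically trivial, and hence nilpotent by theorem \ref{nilp}. Since $\pi$ acts as the identity on $A^3_{hom}(X)$, the endomorphism $\Gamma_\ast-\operatorname{id}$ of this group is nilpotent.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABLP} H. Awada, M. Bolognesi, R. Laterveer and C. Pedrini, K3 surfaces and cubic fourfolds with Abelian motive, arXiv:2012.05969.

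\bibitem{ABP} H. Awada, M. Bolognesi and C. Pedrini, A family of special cubic fourfolds with motive of abelian type, arXiv:2007.07193.

\bibitem{BL} M. Bolognesi and R. Laterveer, A 9--dimensional family of K3 surfaces with finite dimensional motive, arXiv:2310.11981.

\bibitem{BP} M. Bolognesi and C. Pedrini, The transcendental motive of a cubic fourfold, J. Pure Appl. Algebra 224 (2020), arXiv:1710.05753.

\bibitem{Bu} T.-H. B\"ulles, Motives of moduli spaces on K3 surfaces and of special cubic fourfolds, Manuscripta Math. 161 (2020), 109--124.

\bibitem{FF} S. Floccari and L. Fu, The hyper--Kummer construction, arXiv:2607.07528.

\bibitem{FL} L. Fu and R. Laterveer, Special cubic four--folds, K3 surfaces, and the Franchetta property, Int. Math. Res. Not. (2023).

\bibitem{FLV} L. Fu, R. Laterveer and C. Vial, The generalized Franchetta conjecture for some hyper--K\"ahler varieties, J. Math. Pures Appl. 130 (2019), 1--35.

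\bibitem{FV} L. Fu and C. Vial, Cubic fourfolds, Kuznetsov components, and Chow motives, Doc. Math. 28 (2023), 827--856.

\bibitem{F} W. Fulton, Intersection theory, Springer, 1984.

\bibitem{Ha} B. Hassett, Special cubic fourfolds, Compositio Math. 120 (2000), 1--23.

\bibitem{H3} D. Huybrechts, Lectures on K3 surfaces, Cambridge University Press, 2016.

\bibitem{H1} D. Huybrechts, The K3 category of a cubic fourfold, Compositio Math. 153 (2017), 586--620.

\bibitem{H2} D. Huybrechts, Motives of isogenous K3 surfaces, Comment. Math. Helv. 94 (2019), 445--458.

\bibitem{H4} D. Huybrechts, The geometry of cubic hypersurfaces, Cambridge University Press, 2023.

\bibitem{J} U. Jannsen, Motives, numerical equivalence, and semi--simplicity, Invent. Math. 107 (1992), 447--452.

\bibitem{KMP} B. Kahn, J. Murre and C. Pedrini, On the transcendental part of the motive of a surface, in: Algebraic cycles and motives, Cambridge University Press, 2007.

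\bibitem{Kim} S. Kimura, Chow groups are finite dimensional, in some sense, Math. Ann. 331 (2005), 173--201.

\bibitem{Kl} S. Kleiman, The standard conjectures, in: Motives, Proc. Sympos. Pure Math. 55, Part 1 (1994).

\bibitem{L1} R. Laterveer, A family of cubic fourfolds with finite--dimensional motive, J. Math. Soc. Japan 70 (2018), 1453--1473.

\bibitem{L2} R. Laterveer, Some cubics with finite--dimensional motive, arXiv:1708.05671.

\bibitem{L3} R. Laterveer, A remark on the motive of the Fano variety of lines of a cubic, Ann. Math. Qu\'ebec 41 (2017), 141--154.

\bibitem{OAI} OpenAI, Algebraicity of Kuga--Satake correspondences for K3 surfaces, preprint, October 2026, \texttt{github.com/openai/math}.

\bibitem{RS1} F. Russo and G. Staglian\`o, Congruences of 5--secant conics and the rationality of some admissible cubic fourfolds, Duke Math. J. 168 (2019), 849--865.

\bibitem{RS2} F. Russo and G. Staglian\`o, Trisecant flops, their associated K3 surfaces and the rationality of some cubic fourfolds, J. Eur. Math. Soc. 25 (2023), 2435--2482.

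\bibitem{SK} T. Shioda and T. Katsura, On Fermat varieties, T\^ohoku Math. J. 31 (1979), 97--115.

\bibitem{Vi} C. Vial, Algebraic cycles and fibrations, Doc. Math. 18 (2013), 1521--1553.

\bibitem{V0} C. Voisin, The generalized Hodge and Bloch conjectures are equivalent for general complete intersections, Ann. Sci. \'Ec. Norm. Sup\'er. 46 (2013), 449--475.

\bibitem{V8} C. Voisin, Bloch's conjecture for Catanese and Barlow surfaces, J. Differential Geom. 97 (2014), 149--175.

\bibitem{Vo} C. Voisin, Chow rings, decomposition of the diagonal, and the topology of families, Princeton University Press, 2014.

\end{thebibliography}

\end{document}
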